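\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Nonlocal-to-local limit in Carnot groups]{\bf A short proof of the nonlocal-to-local limit for the 1-Laplacian in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G\'orny's theorem that, in a Carnot group, solutions of the nonlocal least gradient problem converge on a subsequence to a solution of the Dirichlet problem for the 1-Laplacian. It consists of a comparison of energies and one application of the Hahn--Banach theorem. The proof works for interaction balls of any shape. The limit equation is isotropic if the ball is invariant under horizontal rotations, and an example shows that this conclusion fails for a cube.
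\end{abstract}

\maketitle

\section{Introduction}

Given a bounded domain $\Omega\subset\R^n$ and boundary data $h$, the least gradient problem in its relaxed form reads
\begin{equation}\tag{LGP}
\min\bigg\{\int_\Omega|Du|+\int_{\partial\Omega}|h-u|\,d\mathcal H^{n-1}:\quad u\in BV(\Omega)\bigg\}.
\end{equation}
It goes back to \cite{BGG,SWZ}. Maz\'on, Rossi and Segura de Le\'on \cite{MRL} identified its minimisers with the solutions of the Dirichlet problem for the 1-Laplacian. In that problem the quotient $Du/|Du|$ is represented by a bounded divergence-free vector field, which is paired with $Du$ in the sense of Anzellotti \cite{Anz}.

In the nonlocal version of the problem, the gradient is replaced by differences between points at distance less than $\eps$, and the data $\psi$ are prescribed outside $\Omega$. For radial kernels on $\R^n$, convergence to the local problem as $\eps\to0$ was proved in \cite{MPRT}. The nonlocal problem was extended to metric random walk spaces in \cite{GM1}. G\'orny \cite[Theorem 4.6]{G} then obtained the convergence theorem in Carnot groups, for bounded $X$-regular domains and bounded data $\psi$ of bounded horizontal variation. His proof, the only one we know, first develops Anzellotti's theory in Carnot groups. It then takes an a priori estimate from \cite{GM1}, identifies the limit of the nonlocal gradients by disintegration, and builds the vector field from a weak* limit of the nonlocal fluxes.

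We prove the theorem without these steps. Let $E_\eps$ and $F$ be the nonlocal and local energies, and let $u$ be a weak limit of the nonlocal solutions $u_\eps$. For every Sobolev function $w$ with trace $h$, we show that
\begin{equation}\label{eq:chain}
F(u)\le\liminf_{\eps\to0}E_\eps(u_\eps)\le\lim_{\eps\to0}E_\eps(w)=F(w).
\end{equation}
Both ends of this chain come from one estimate for the difference quotients of $w$. Next, the infimum of $F$ is the distance from a point to a linear subspace of an $L^1$ space. The functional which realises this distance is a pair consisting of the required vector field and its normal trace, each with the sharp bound. Apart from textbook material, we use only Vittone's trace theory \cite{Vit}, on which \cite{G} also relies.

One point in the statement needs a correction. (All our references to \cite{G} are to the arXiv version of January 2020; we have not compared it with the journal version.) The proof there changes variables by arbitrary horizontal rotations of the unit ball $U$, but the box distance, as defined there, has a cube as its unit ball. For the cube the statement is false already in $\R^2$, as Example \ref{ex:cube} shows. We therefore allow any symmetric $U$, and prove that the limit solves the 1-Laplace problem for the norm
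\begin{equation}\label{eq:N}
N(\xi)=\int_U|z_1\xi_1+\dots+z_m\xi_m|\,dz,\qquad\xi\in\R^m,
\end{equation}
where $m$ is the number of horizontal directions. If $U$ is invariant under horizontal rotations, this is exactly G\'orny's conclusion, under his hypotheses on the group, the domain and the data. For the cube, it is the corrected conclusion.

The ingredients have precedents. The competitor $w$ is the one used in \cite{G}, and the first step of Proposition \ref{prop:duality} adapts an argument from \cite[Proposition 3.10]{G}. Lower bounds obtained by testing difference quotients go back to \cite{BBM}. For $\Gamma$-convergence and anisotropic limits see \cite{Pon}, and for related results in Carnot groups see \cite{Bar,CDPP}. Lemma \ref{lem:taylor} is a localised form of the $L^1$ Taylor estimates of \cite{PS}, which were recently extended to Carnot groups in \cite{SCZ}. Convex duality was applied to the least gradient problem in \cite{Mor}, and in metric measure spaces in \cite{GM2}. Those papers use it together with a Gauss--Green formula, whereas here it supplies the only such formula that we need.

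The paper is organised as follows. Section \ref{sec:prelim} fixes the notation and states the results we quote. Section \ref{sec:local} gives a criterion for solving the local problem. In Section \ref{sec:conv} we verify this criterion for limits of nonlocal solutions, which proves the main result, Theorem \ref{thm:main}. We finish with the example of the cube.

\section{Preliminaries}\label{sec:prelim}

\subsection{Carnot groups}

We refer to \cite{BLU} for the basic facts. We identify a Carnot group $\G$ with $\R^n$ by exponential coordinates adapted to the stratification. The identity is then $0$, and $x^k=kx$ for $k\in\mathbb Z$. The Lebesgue measure $\Ln$ is left- and right-invariant, and the dilations $\delta_\eps$ are automorphisms with Jacobian $\eps^Q$. The horizontal gradient $X=(X_1,\dots,X_m)$ consists of left-invariant vector fields with $X_j^*=-X_j$. For $z\in\G$ and $\xi\in\R^m$ we write $\langle z,\xi\rangle=\sum_{j=1}^mz_j\xi_j$.

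The Carnot--Carath\'eodory distance $d$ is finite, left-invariant and homogeneous, and it has the same open sets and the same bounded sets as the Euclidean distance. If $d(0,z)<L$, there is a curve $\gamma:[0,1]\to\G$ from $0$ to $z$ with $\dot\gamma=\sum_jc_jX_j(\gamma)$ and $|c|\le L$. The curve $t\mapsto x\,\delta_\eps\gamma(t)$ has control $\eps c$, so for smooth $f$
\begin{equation}\label{eq:ftc}
D_{\eps,z}f(x):=\frac{f(x\,\delta_\eps z)-f(x)}{\eps}=\int_0^1c(t)\cdot Xf\big(x\,\delta_\eps\gamma(t)\big)\,dt.
\end{equation}
Taking for $f$ the first $m$ coordinates, we see that $\int_0^1c\,dt=(z_1,\dots,z_m)$. Consequently, $D_{\eps,z}f\to\langle z,Xf\rangle$ locally uniformly as $\eps\to0$.

We mollify on the left: $(\rho_k*\mu)(x)=\int\rho_k(xy^{-1})\,d\mu(y)$, where $\rho_k$ are smooth probability densities whose supports shrink to $0$. Then $X(\rho_k*f)=\rho_k*Xf$, and $\rho_k*f\to f$ in $L^1$ for $f\in L^1(\G)$. For a finite measure $\mu$ and a compact set $K$, Fubini's theorem gives
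\begin{equation}\label{eq:moll}
\limsup_{k\to\infty}\int_K|\rho_k*\mu|\,dx\le|\mu|(K).
\end{equation}

\subsection{Functions of bounded variation and traces}

A function $v\in L^1(\Omega)$ belongs to $BV_X(\Omega)$ if the distribution $Xv$ is a finite measure, and to $W^{1,1}_X(\Omega)$ if $Xv\in L^1(\Omega;\R^m)$. Throughout the paper, $\Omega$ is a bounded \emph{$X$-regular} domain: near each boundary point, $\Omega=\{f>0\}$ for a continuous $f$ whose horizontal gradient is continuous and does not vanish. Then $\Ln(\partial\Omega)=0$ and $X\chi_\Omega=-\nu\sigma$, where $\sigma=|\partial\Omega|_X$ is the finite perimeter measure and $\nu$ is the outer horizontal unit normal. The next statement collects Theorems 1.4, 1.5, 5.3, 5.6 and Corollary 5.5 of \cite{Vit}.

\begin{theorem}[Vittone]\label{thm:vit}
There are bounded linear trace operators $T$ on $BV_X(\Omega)$ and $T^-$ on $BV_X(\G\setminus\overline\Omega)$, with values in $L^1(\sigma)$, such that the following hold.
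\begin{enumerate}
\item[(a)] If the restrictions of $f$ lie in $BV_X(\Omega)$ and $BV_X(\G\setminus\overline\Omega)$, then $f\in BV_X(\G)$ and $Xf\res\partial\Omega=(T^-f-Tf)\,\nu\sigma$.
\item[(b)] For $b\in L^1(\sigma)$ and $\eta>0$, there is $e\in W^{1,1}_X(\Omega)$ with $Te=b$, $\|e\|_1\le\eta$ and $\|Xe\|_1\le(1+\eta)\|b\|_1$.
\item[(c)] For $v\in BV_X(\Omega)$, there are $v_k\in C^\infty(\Omega)\cap W^{1,1}_X(\Omega)$ with $v_k\to v$ in $L^1(\Omega)$, $\|Xv_k\|_1\to|Xv|(\Omega)$ and $Tv_k\to Tv$ in $L^1(\sigma)$.
\end{enumerate}
\end{theorem}

By (a), the extension by zero of $v\in BV_X(\Omega)$ satisfies
\begin{equation}\label{eq:zero}
X(v\chi_\Omega)=Xv\res\Omega-(Tv)\,\nu\sigma.
\end{equation}
In particular, $Tv=0$ for $v\in C_c^\infty(\Omega)$.

For a norm $N$ on $\R^m$ and an $\R^m$-valued measure $\mu$, we set $N(\mu)=N\big(\frac{d\mu}{d|\mu|}\big)|\mu|$. We use Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} in the following form. Suppose that $\mu_k,\mu$ are finite measures on an open set $O$, that $\mu_k\to\mu$ as distributions, and that $\limsup_k|\mu_k|(O)\le|\mu|(O)$. Then
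\begin{equation}\label{eq:resh}
\int_O\varphi\,dN(\mu_k)\to\int_O\varphi\,dN(\mu)\qquad\text{for all bounded continuous }\varphi.
\end{equation}

\subsection{The local problem}

Given a norm $N$ on $\R^m$ and $h\in L^1(\sigma)$, the local energy is
\[
F(v)=N(Xv)(\Omega)+\int_{\partial\Omega}N(\nu)\,|h-Tv|\,d\sigma,\qquad v\in BV_X(\Omega).
\]
Let $\zeta\in L^\infty(\Omega;\R^m)$ satisfy $\Div_X\zeta:=\sum_jX_j\zeta_j=0$. Its \emph{pairing} with $Xu$ is the distribution
\[
(\zeta,Xu):\ \varphi\mapsto-\int_\Omega u\,\zeta\cdot X\varphi\,dx,\qquad\varphi\in C_c^\infty(\Omega).
\]
Its \emph{normal trace} is the function $[\zeta\cdot\nu]_X\in L^\infty(\sigma)$ such that
\begin{equation}\label{eq:normal}
\int_\Omega\zeta\cdot Xv\,dx=\int_{\partial\Omega}[\zeta\cdot\nu]_X\,Tv\,d\sigma\qquad\text{for all }v\in W^{1,1}_X(\Omega).
\end{equation}
There is at most one such function, by Theorem \ref{thm:vit}(b). These are the objects of \cite[Section 3]{G} for divergence-free fields. We need no general existence result for the normal trace, because we will construct it together with $\zeta$. As usual, $\sign(0)=[-1,1]$.

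\begin{definition}\label{def:local}
A function $u\in BV_X(\Omega)$ \emph{solves the 1-Laplace problem for the norm $N$} with data $h$ if there is $\zeta\in L^\infty(\Omega;\R^m)$ such that $\zeta(x)\cdot\xi\le N(\xi)$ for a.e.\ $x$ and all $\xi$, and
\begin{gather*}
\Div_X\zeta=0\quad\text{and}\quad(\zeta,Xu)=N(Xu)\quad\text{in }\Omega,\\
[\zeta\cdot\nu]_X\in N(\nu)\sign(h-Tu)\quad\sigma\text{-a.e.\ on }\partial\Omega.
\end{gather*}
\end{definition}

For $N=|\cdot|$ this is \cite[Definition 3.9]{G}, and we call it the \emph{isotropic} problem. For general norms on $\R^n$, compare \cite{Maz}. Multiplying $N$ by a positive constant does not change the solutions, since $\zeta$ may be multiplied by the same constant.

\subsection{The nonlocal problem}

Let $U\subset\G$ be a bounded measurable set of positive measure with $U=-U$, for instance the unit ball of a homogeneous distance or of the box distance. Then \eqref{eq:N} defines a norm on $\R^m$. Set $U(x,\eps)=x\,\delta_\eps(U)$. The interacting pairs form the symmetric set
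\[
S_\eps=\{(x,y):\ y\in U(x,\eps),\text{ and }x\in\Omega\text{ or }y\in\Omega\}.
\]
Fix $\psi\in BV_X(\G)\cap L^\infty(\G)$. For $v\in L^1(\Omega)$, let $v_\psi$ be equal to $v$ in $\Omega$ and to $\psi$ elsewhere. We abbreviate $\Delta f(x,y)=f(y)-f(x)$.

\begin{definition}\label{def:nonlocal}
A function $u_\eps\in L^1(\Omega)$ \emph{solves the nonlocal problem} if there is a measurable antisymmetric $g:S_\eps\to[-1,1]$ such that $g\in\sign\Delta(u_\eps)_\psi$ a.e.\ in $S_\eps$ and
\[
\int_{U(x,\eps)}g(x,y)\,dy=0\qquad\text{for a.e.\ }x\in\Omega.
\]
\end{definition}

This is \cite[Definition 4.5]{G}, with $g$ required only on the pairs that enter the equation. Let $A_{\eps,z}=\{x:\ x\in\Omega\text{ or }x\,\delta_\eps z\in\Omega\}$ and $D^\Omega_{\eps,z}f=\chi_{A_{\eps,z}}D_{\eps,z}f$. By the substitution $y=x\,\delta_\eps z$, the nonlocal energy has the two forms
\[
E_\eps(v)=\frac1{\eps^{Q+1}}\iint_{S_\eps}|\Delta v_\psi|\,dx\,dy=\int_U\|D^\Omega_{\eps,z}v_\psi\|_{L^1(\G)}\,dz.
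\]

\section{The local problem by duality}\label{sec:local}

In this section, $N$ is any norm on $\R^m$ and $h\in L^1(\sigma)$. We show that Definition \ref{def:local} follows from an inequality in which no vector field appears.

\begin{proposition}\label{prop:duality}
Suppose that $u\in BV_X(\Omega)$ satisfies
\begin{equation}\label{eq:criterion}
F(u)\le\int_\Omega N(Xw)\,dx\qquad\text{for all }w\in W^{1,1}_X(\Omega)\text{ with }Tw=h.
\end{equation}
Then $u$ minimises $F$ and solves the 1-Laplace problem for the norm $N$.
\end{proposition}

\begin{proof}
\emph{Step 1: $u$ minimises $F$.} Let $v\in W^{1,1}_X(\Omega)$. Extend $b=h-Tv$ to $e_k$ by Theorem \ref{thm:vit}(b) with $\eta=1/k$. Since $e_k\to0$ in $L^1$, formula \eqref{eq:zero} shows that $\chi_\Omega Xe_k\to b\nu\sigma$ as distributions on $\G$. Hence \eqref{eq:resh} gives $\int_\Omega N(Xe_k)\,dx\to\int_{\partial\Omega}N(\nu)|b|\,d\sigma$. Taking $w=v+e_k$ in \eqref{eq:criterion} and using the triangle inequality, we get $F(u)\le F(v)$. This extends to $v\in BV_X(\Omega)$, because the approximations of Theorem \ref{thm:vit}(c) satisfy $F(v_k)\to F(v)$, again by \eqref{eq:resh}.

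\emph{Step 2: the vector field.} Equip $L^1(\Omega;\R^m)\times L^1(\sigma)$ with the norm
\[
\|(a,b)\|=\int_\Omega N(a)\,dx+\int_{\partial\Omega}N(\nu)|b|\,d\sigma,
\]
and consider the subspace $Y=\{(-Xv,Tv):v\in W^{1,1}_X(\Omega)\}$. The distance from $(0,h)$ to $(-Xv,Tv)$ is $F(v)$, so $\operatorname{dist}((0,h),Y)\ge F(u)$ by Step 1. The Hahn--Banach theorem gives a functional of norm at most one which vanishes on $Y$ and is at least $F(u)$ at $(0,h)$. It is represented by a pair $(\zeta,\beta)\in L^\infty(\Omega;\R^m)\times L^\infty(\sigma)$ with $\zeta\cdot\xi\le N(\xi)$ for all $\xi$ and $|\beta|\le N(\nu)$, almost everywhere. Thus
\begin{equation}\label{eq:HB}
\int_\Omega\zeta\cdot Xv\,dx=\int_{\partial\Omega}\beta\,Tv\,d\sigma\quad\text{for }v\in W^{1,1}_X(\Omega),\qquad\int_{\partial\Omega}\beta h\,d\sigma\ge F(u).
\end{equation}
Taking $v\in C_c^\infty(\Omega)$ gives $\Div_X\zeta=0$. Comparison with \eqref{eq:normal} gives $\beta=[\zeta\cdot\nu]_X$.

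\emph{Step 3: the two remaining conditions.} Approximate $u$ by $u_k$ as in Theorem \ref{thm:vit}(c). By \eqref{eq:HB},
\begin{multline*}
\int_\Omega\big(N(Xu_k)-\zeta\cdot Xu_k\big)\,dx+\int_{\partial\Omega}\big(N(\nu)|h-Tu_k|-\beta(h-Tu_k)\big)\,d\sigma\\
=F(u_k)-\int_{\partial\Omega}\beta h\,d\sigma\le F(u_k)-F(u)\to0.
\end{multline*}
Both integrands are nonnegative, so both tend to zero in $L^1$. On the boundary we obtain $\beta(h-Tu)=N(\nu)|h-Tu|$. Together with $|\beta|\le N(\nu)$, this is the boundary condition. In the interior, let $\varphi\in C_c^\infty(\Omega)$. Since $\int_\Omega\zeta\cdot X(\varphi u_k)\,dx=0$, we have
\[
-\int_\Omega u\,\zeta\cdot X\varphi\,dx=\lim_k\int_\Omega\varphi\,\zeta\cdot Xu_k\,dx=\lim_k\int_\Omega\varphi\,N(Xu_k)\,dx.
\]
The last limit is $\int_\Omega\varphi\,dN(Xu)$ by \eqref{eq:resh}, so $(\zeta,Xu)=N(Xu)$.
\end{proof}

\section{Convergence of the nonlocal solutions}\label{sec:conv}

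From now on, $N$ is the norm \eqref{eq:N} and $h=T^-\psi$.

\subsection{Difference quotients of a competitor}

If $w$ has trace $h$, then $w_\psi$ does not jump across $\partial\Omega$. For this reason the boundary layer contributes nothing in the limit, although $\psi$ is only of bounded variation.

\begin{lemma}\label{lem:taylor}
Let $w\in W^{1,1}_X(\Omega)$ with $Tw=h$, and let $a=\chi_\Omega Xw$. Then
\[
\sup_{z\in U}\big\|D^\Omega_{\eps,z}w_\psi-\langle z,a\rangle\big\|_{L^1(\G)}\to0\qquad\text{as }\eps\to0.
\]
In particular, $E_\eps(w)\to\int_\Omega N(Xw)\,dx$.
\end{lemma}

\begin{proof}
Fix $L>\sup_{z\in U}d(0,z)$ and put $K_r=\{x:d(x,\overline\Omega)\le r\}$. By continuity of translations in $L^1$,
\[
\omega(r):=\sup_{d(0,p)\le r}\int_\G|a(xp)-a(x)|\,dx\to0\qquad\text{as }r\to0.
\]
For $z\in U$, take $\gamma$ and $c$ as in \eqref{eq:ftc} and put $p_t=\delta_\eps\gamma(t)$, so that $d(0,p_t)\le L\eps$. For smooth $f$,
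\[
D_{\eps,z}f(x)-\langle z,a(x)\rangle=\int_0^1c(t)\cdot\big[(Xf-a)(xp_t)+a(xp_t)-a(x)\big]\,dt.
\]
Integrating in $x$ and using the right invariance of $\Ln$, we get
\begin{equation}\label{eq:taylor}
\int_{K_{L\eps}}\big|D_{\eps,z}f-\langle z,a\rangle\big|\,dx\le L\,|Xf-a\Ln|(K_{2L\eps})+L\,\omega(L\eps).
\end{equation}
This remains true for $f\in BV_X(\G)$. Indeed, apply it to $\rho_k*f$, write
\[
X(\rho_k*f)-a=\rho_k*(Xf-a\Ln)+(\rho_k*a-a),
\]
and let $k\to\infty$ using \eqref{eq:moll}.

Now take $f=w_\psi$. By Theorem \ref{thm:vit}(a), $f\in BV_X(\G)$ and $|Xf-a\Ln|(\overline\Omega)=0$. The sets $K_{2L\eps}$ decrease to $\overline\Omega$, so the right-hand side of \eqref{eq:taylor} tends to zero, and it does not depend on $z$. The left-hand side bounds the norm in the statement, because $\Omega\subset A_{\eps,z}\subset K_{L\eps}$ and $a=0$ outside $\Omega$. The last assertion follows by integrating over $U$.
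\end{proof}

\subsection{Passage to the limit}

The function $g$ of Definition \ref{def:nonlocal} is used only through the following standard observation (compare \cite{MPRT,GM1}).

\begin{lemma}\label{lem:min}
Every solution $u_\eps$ of the nonlocal problem minimises $E_\eps$ over $L^1(\Omega)$ and satisfies $\|u_\eps\|_\infty\le\|\psi\|_\infty$.
\end{lemma}

\begin{proof}
If $f\in L^1(\G)$ vanishes outside $\Omega$, then by antisymmetry
\[
\iint_{S_\eps}g\,\Delta f=-2\int_\Omega f(x)\int_{U(x,\eps)}g(x,y)\,dy\,dx=0.
\]
Hence, for every $v\in L^1(\Omega)$,
\[
\iint_{S_\eps}|\Delta(u_\eps)_\psi|=\iint_{S_\eps}g\,\Delta(u_\eps)_\psi=\iint_{S_\eps}g\,\Delta v_\psi\le\iint_{S_\eps}|\Delta v_\psi|.
\]
Next, let $v$ be the truncation of $u_\eps$ at the levels $\pm\|\psi\|_\infty$, and let $f=(u_\eps-v)\chi_\Omega$. Both $v_\psi$ and $f$ are nondecreasing functions of their sum $(u_\eps)_\psi$, so
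\[
E_\eps(u_\eps)=E_\eps(v)+\int_U\|D_{\eps,z}f\|_{L^1(\G)}\,dz.
\]
By minimality the last integral vanishes. Thus $f$ is invariant under right translation by some $p=\delta_\eps z\ne0$, and hence by all $p^k=kp$. Since $f$ has bounded support, $f=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded $X$-regular domain in a Carnot group $\G$, and let $\psi\in BV_X(\G)\cap L^\infty(\G)$. Let $u_\eps$ solve the nonlocal problem for a sequence $\eps\to0$. Then a subsequence converges weakly in $L^1(\Omega)$ to a function $u\in BV_X(\Omega)$, which minimises $F$ and solves the 1-Laplace problem for the norm \eqref{eq:N} with data $h=T^-\psi$.

In particular, if $U$ is invariant under rotations of $(z_1,\dots,z_m)$, then $u$ solves the isotropic problem.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:min}, a subsequence converges weakly* in $L^\infty(\Omega)$, and hence weakly in $L^1(\Omega)$, to some $u$. Let $w\in W^{1,1}_X(\Omega)$ be any function with $Tw=h$; one exists by Theorem \ref{thm:vit}(b). Put
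\[
v_\eps=(u_\eps-w)\chi_\Omega,\qquad v=(u-w)\chi_\Omega,\qquad\mu=Xv+\chi_\Omega Xw,
\]
where $\mu$ is for now a distribution on $\G$.

Fix $z\in U$. For $\varphi\in C_c^\infty(\G)$, right invariance and \eqref{eq:ftc} give
\[
\int_\G\varphi\,D_{\eps,z}v_\eps\,dx=\int_\Omega v_\eps\,D_{\eps,-z}\varphi\,dx\to-\int_\Omega v\,\langle z,X\varphi\rangle\,dx.
\]
Since $D_{\eps,z}v_\eps$ vanishes outside $A_{\eps,z}$, this and Lemma \ref{lem:taylor} show that
\[
D^\Omega_{\eps,z}(u_\eps)_\psi=D_{\eps,z}v_\eps+D^\Omega_{\eps,z}w_\psi\to\langle z,\mu\rangle\qquad\text{as distributions on }\G.
\]
Let $\ell(z)=\liminf_\eps\|D^\Omega_{\eps,z}(u_\eps)_\psi\|_{L^1(\G)}$. Whenever $\ell(z)<\infty$, it follows that $\langle z,\mu\rangle$ is a measure of total variation at most $\ell(z)$. By Fatou's lemma and Lemmas \ref{lem:min} and \ref{lem:taylor},
\[
\int_U\ell(z)\,dz\le\liminf_{\eps\to0}E_\eps(u_\eps)\le\lim_{\eps\to0}E_\eps(w)=\int_\Omega N(Xw)\,dx.
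\]
So $\ell(z)<\infty$ for a.e.\ $z\in U$. The horizontal parts of these $z$ span $\R^m$, and therefore $\mu$ is a finite measure. As $\mu=Xu$ in $\Omega$, we have $u\in BV_X(\Omega)$, and \eqref{eq:zero} gives
\[
\mu=Xu\res\Omega+(h-Tu)\,\nu\sigma.
\]
By \eqref{eq:N} and Tonelli's theorem,
\[
F(u)=N(\mu)(\G)=\int_U|\langle z,\mu\rangle|(\G)\,dz\le\int_U\ell(z)\,dz\le\int_\Omega N(Xw)\,dx.
\]
This is \eqref{eq:criterion}, so Proposition \ref{prop:duality} applies. Finally, if $U$ is invariant under horizontal rotations, then $N(\xi)=|\xi|\int_U|z_1|\,dz$, a constant multiple of the Euclidean norm.
\end{proof}

The last assertion covers the box distance with the Euclidean norm on the horizontal layer, whose unit ball is
\[
U=\{z:\ z_1^2+\dots+z_m^2<1,\ |z_i|<1\text{ for }i>m\}.
\]

\begin{remark}\label{rem:exist}
Nonlocal solutions always exist (compare \cite{GM1}). Indeed, $E_\eps$ is convex and continuous on $L^1(\Omega)$, and truncation at $\pm\|\psi\|_\infty$ does not increase it, so it has a minimiser $u_\eps$. In $L^1(S_\eps)$, the distance from $\Delta(u_\eps)_\psi$ to the subspace $\{\Delta(v\chi_\Omega):v\in L^1(\Omega)\}$ then equals its norm. The Hahn--Banach theorem gives $g\in\sign\Delta(u_\eps)_\psi$ which annihilates this subspace, and the antisymmetric part of $g$ satisfies Definition \ref{def:nonlocal}.
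\end{remark}

\subsection{The case of a cube}

It remains to show that the norm \eqref{eq:N} cannot in general be replaced by the Euclidean one; this is not part of the proof of Theorem \ref{thm:main}. The lower bound below uses rotated gradients of Lipschitz functions, a device familiar from the link between the planar problem and optimal transport \cite{GRS,DS}.

\begin{example}\label{ex:cube}
Let $\G=\R^2$ and $U=(-1,1)^2$, which is the unit ball of the box distance in \cite{G}. Then $N(1,0)=2$ and $N(1,1)=8/3$. Choose $p,q$ with $p-q=(7,0)$ and $p+q=(5,5)$, and use coordinates $x=sp+tq$. Let $\Omega=\{s^2+t^2<1\}$, and let $\psi$ be the indicator function of $\{st>0,\ s^2+t^2<4\}$. Thus $h=1$ on the arcs from $p$ to $q$ and from $-p$ to $-q$, and $h=0$ on the other two arcs.

Let $M$ be a norm invariant under rotation by a right angle, and let $F_M$ be the corresponding local energy. We claim that
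\begin{equation}\label{eq:minM}
\min F_M=2\min\{M(p-q),\,M(p+q)\}.
\end{equation}
The indicator functions of $\{|s+t|>1\}$ and $\{|s-t|<1\}$ have trace $h$, and their energies are $2M(p-q)$ and $2M(p+q)$. Conversely, let $\phi$ be smooth and $1$-Lipschitz with respect to $M$. The field $\zeta=(\partial_2\phi,-\partial_1\phi)$ is divergence-free and satisfies $|\zeta\cdot\xi|\le M(\xi)$, and $\zeta\cdot\nu$ is the tangential derivative of $\phi$. By \eqref{eq:zero}, for every $v\in BV(\Omega)$,
\[
F_M(v)\ge\bigg|\int_{\partial\Omega}h\,\zeta\cdot\nu\,d\sigma\bigg|=|\phi(q)-\phi(p)+\phi(-q)-\phi(-p)|.
\]
By mollification, the bound also holds for $\phi(x)=\min\{M(x-p),M(x+p)\}$. This proves \eqref{eq:minM}.

Since $7<5\sqrt2$ and $40/3<14$, formula \eqref{eq:minM} gives
\[
\min F_{|\cdot|}=14,\qquad\min F_N=\tfrac{80}3,\qquad\min F_{|\cdot|+N}=10\sqrt2+\tfrac{80}3>14+\tfrac{80}3.
\]
As $F_{|\cdot|+N}=F_{|\cdot|}+F_N$, the energies $F_{|\cdot|}$ and $F_N$ have no common minimiser. Nonlocal solutions exist by Remark \ref{rem:exist}, and by Theorem \ref{thm:main} each of their weak limits minimises $F_N$. Solutions of the isotropic problem minimise $F_{|\cdot|}$, by \cite{MRL}. Hence no subsequence of nonlocal solutions converges weakly to a solution of the isotropic problem.
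\end{example}

\end{document}
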